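\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{rmqs}[thm]{Remarks}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\GRH}{\mathsf{GRH}}
\newcommand{\LI}{\mathsf{LI}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
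\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Chebyshev's bias in dihedral and quaternion fields\\ through explicit Hecke characters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the usual hypotheses on zeros of Artin $L$-functions, Bailleul constructed dihedral and generalized quaternion extensions of $\Q$ in which Chebyshev's bias is extreme, moderate or absent, and in which central zeros decide its direction. We give a short proof of his four main theorems, in slightly stronger form. All the fields come from explicit characters of $\Q(\sqrt{pq})$, where $p\equiv q\equiv 3 \bmod 4$. The quaternion fields come in pairs with the same Gauss sum and opposite signs at infinity, so both root numbers are obtained without computing either.
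\end{abstract}

\subsection*{Introduction}

Chebyshev noticed in 1853 that primes congruent to $3$ modulo $4$ tend to outnumber those congruent to $1$. Rubinstein and Sarnak \cite{RS} accounted for this conditionally, by expressing the logarithmic density of the set where one class leads in terms of a random series built from zeros of $L$-functions. Ng \cite{Ng} carried their method over to Frobenius classes in Galois extensions. Artin $L$-functions can vanish at $1/2$, and his computations indicated that such zeros affect the race. Fiorilli and Jouve \cite{FJ} then treated families of extensions and found both extreme and moderate biases.

Bailleul \cite{Bai} established the influence of central zeros in families. His ``horizontal'' result concerns the quaternion group of order $8$. His ``vertical'' results concern dihedral and generalized quaternion groups of order $2^n$, as $n$ grows. Later papers deal with races between several classes \cite{BH} and with other sources of bias \cite{Hay}, but we know of no second proof of the theorems of \cite{Bai}.

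The proof in \cite{Bai} obtains its fields from three theorems of Fr\"ohlich on root numbers \cite{Fr1,Fr2,Fr3} and from a construction of Plans \cite{Pla}. It bounds their discriminants through the effective Chebotarev theorem \cite{LMO} in a tower of Kummer extensions. The densities are then estimated with the limit theorems of \cite{FJ} and with a large deviation bound for relative extensions, derived from \cite{MO}.

We use none of these results. Three observations take their place.
\begin{itemize}
\item[i)] Over $k=\Q(\sqrt{pq})$, with primes $p\equiv q\equiv3\bmod 4$, all units have norm $1$. A Hecke character can therefore be given either sign at infinity while its Gauss sum stays the same. For the characters we use, the two choices have opposite root numbers.
\item[ii)] The only obstruction to writing down these characters is one unit of $k$. A second auxiliary prime cancels it, so primes in arithmetic progressions suffice.
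\item[iii)] Each $L$-function offsets its own share of the mean with probability bounded below. This gives the lower bounds. Along a tower of base fields only the mean changes, which gives the monotonicity.
\end{itemize}
Like \cite{Bai}, we start from the probabilistic model of Ng and Fiorilli--Jouve (Theorem \ref{model}). The other inputs are classical: class field theory, genus theory, Hecke's functional equation, the theorems of Dirichlet and Linnik, the Riemann--von Mangoldt formula and the Berry--Esseen inequality.

Several of the ideas have older sources. The description of quaternion fields by characters of a quadratic subfield is classical, see \cite{Fr3}. The prototype for i) is Martinet's pair of quaternion fields over $\Q(\sqrt5,\sqrt{21})$, which differ by a twist by $-3$ \cite{Mar}. In degree $8$ the change of sign can also be read from Fr\"ohlich's formulas \cite{Fr1}. The equality of the symplectic root numbers of a tame generalized quaternion field is due to Fr\"ohlich \cite{Fr2}, and we reprove the case we need. Multiplying a dihedral character by a quartic one, as in Section \ref{towers}, is a form of the compositum construction of Damey and Martinet \cite{DM} recalled in \cite{Bai}. The tail estimates follow Montgomery \cite{Mon}, and a Berry--Esseen bound for these races appears in \cite{BH}.

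\subsubsection*{Outline of the paper}

Section \ref{races} contains the statements and all the probability. Section \ref{fields} turns residue characters of $k$ into dihedral and quaternion fields and determines their root numbers. Section \ref{horizontal} proves the horizontal result and Section \ref{towers} the vertical ones.

\section{Chebotarev biases in dihedral and quaternion extensions}\label{races}

\subsection{Notations and main results}

Let $n\ge3$ and $N=2^{n-1}$. Throughout, $G$ is one of the two groups of order $2^n$ generated by $x,y$ with
$$x^N=1,\qquad yxy^{-1}=x^{-1},\qquad y^2=1\ \text{ or }\ y^2=x^{N/2}.$$
The first is the dihedral group $D_{2^{n-1}}$ and the second is the quaternion group $\HH_{2^n}$. We write $-1$ for the central element $x^{N/2}$. In both groups the squares form the subgroup $\langle x^2\rangle$, which contains $-1$.

Let $L/K$ be a Galois extension of number fields. For $a\in\Gal(L/K)$, with conjugacy class $C_a$, let $\pi(t,C_a)$ count the unramified primes of $K$ of norm at most $t$ with Frobenius class $C_a$. We denote by $\delta(L/K,a,b)$ the logarithmic density of
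$$\left\{t\ge2 \;\middle|\; \frac{\pi(t,C_a)}{|C_a|}>\frac{\pi(t,C_b)}{|C_b|}\right\}.$$
The hypotheses in the following theorems are those of \cite{Bai} and are recalled in Section \ref{conj}. All implied constants are absolute.

The first theorem is the horizontal one.

\begin{main}\label{A}
Assume $\GRH$ and $\LI^+$, and let $f$ be any positive function. For every square-free $d>1$ with $d\equiv1\bmod4$, there are Galois extensions $K_d$ and $L_d$ of $\Q$ with group $\HH_8$, both containing $\Q(\sqrt d)$, such that
$$0<\frac12-\delta(K_d/\Q,1,-1)\ll\frac1{f(d)},\qquad 0<\delta(L_d/\Q,1,-1)-\frac12\ll\frac1{f(d)}.$$
\end{main}

In the next two theorems the degree grows.

\begin{main}\label{B}
Assume $\GRH$ and $\LI$. There are absolute constants $c_1,c_2,c_3>0$ and, for each $n\ge3$, a Galois extension $L=\mathcal D_n$ of $\Q$ with group $D_{2^{n-1}}$, such that the following hold with $e=1$.
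\begin{itemize}
\item[i)] If $b\ne e$, then $c_1\exp(-c_22^n)<\delta(L/\Q,e,b)<\exp(-c_32^n/n)$.
\item[ii)] If $a,b\neq e$ are not conjugate, and are both squares or both non-squares, then $\delta(L/\Q,a,b)=\frac12$.
\item[iii)] If $a\ne e$ is a square and $b$ is not a square, then $0<\frac12-\delta(L/\Q,a,b)\ll2^{-n/2}$.
\end{itemize}
\end{main}

\begin{main}\label{C}
Assume $\GRH$ and $\LI^+$. For each $n\ge3$ there are Galois extensions $\mathcal Q_n^+$ and $\mathcal Q_n^-$ of $\Q$ with group $\HH_{2^n}$, such that every irreducible symplectic character of $\Gal(\mathcal Q_n^\pm/\Q)$ has root number $\pm1$ respectively. Statements i), ii) and iii) of Theorem \ref{B} hold for $L=\mathcal Q_n^+$ with $e=-1$, and for $L=\mathcal Q_n^-$ with $e=1$.
\end{main}

The central zeros thus move the heavily disfavoured class from $-1$ to $1$. The last theorem compares base fields. For $3\le i\le n$, the subgroup $G_i=\langle x^{2^{n-i}},y\rangle$ has order $2^i$ and is of the same type as $G$.

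\begin{main}\label{D}
Assume $\GRH$ and $\LI^-$. Let $L/\Q$ be any Galois extension with group $G$, and let $L^{(i)}$ be the fixed field of $G_i$. For $3\le i\le n$, the density $\delta(L/L^{(i)},1,-1)$ is strictly decreasing in $i$ if $G$ is dihedral, and strictly increasing in $i$ if $G$ is quaternion.
\end{main}

\begin{rmqs}
i) These statements contain Theorems A--D of \cite{Bai}, where the dihedral generators are called $r,s$. Since $\delta(L/\Q,b,a)=1-\delta(L/\Q,a,b)$, Theorems \ref{B} and \ref{C} cover every pair of classes, including those left open in \cite[\S4.5]{Bai}. They replace the bounds $2^{-n/3}$ and $\exp(-c\,32^n)$ of that paper by $2^{-n/2}$ and $\exp(-c\,2^n)$. Theorem \ref{D} is proved there for particular fields, large $n$, $i\le n(1+\varepsilon)/2$ and $j\ge n(1+3\varepsilon)/2$, where $i<j$ are the indices compared.

ii) Three slips in the arXiv text of \cite{Bai} should be kept in mind when comparing. In its Theorem C ii) the two classes must be exchanged, as they are in its \S4.5. The monotonicity inequality for $\mathcal Q_n^-$ in \S4.5 must be reversed. Both corrections agree with the means computed in its \S4.1. Finally, one entry of the dihedral table in \S4.5 reads $2^{-n}$, where its proof and its Theorem B give $2^{-n/3}$.
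\end{rmqs}

\subsection{Recollection on characters}\label{char}

Let $\theta$ be a faithful character of $\langle x\rangle$. The set $\Irr(G)$ of irreducible characters of $G$ consists of four characters with values $\pm1$ and of
$$\psi_j=\Ind_{\langle x\rangle}^G\theta^j\qquad(1\le j<N/2).$$
The character $\psi_j$ equals $\theta^j+\theta^{-j}$ on $\langle x\rangle$ and vanishes elsewhere. So the two groups have the same character table, and it is real. The element $-1$ acts trivially in the linear characters and by $(-1)^j$ in $\psi_j$.

A character $\lambda\in\Irr(G)$ is orthogonal or symplectic according as $\epsilon(\lambda)=|G|^{-1}\sum_g\lambda(g^2)$ is $1$ or $-1$. All elements outside $\langle x\rangle$ have square $y^2$, and $\theta^{2j}\ne1$, so $\epsilon(\psi_j)=\theta^j(y^2)$. Hence the only symplectic irreducible characters are the $\psi_j$ with $j$ odd in the quaternion case.

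Now let $G=\Gal(L/\Q)$. For non-trivial $\lambda\in\Irr(G)$, the Artin $L$-function $L(s,\lambda)$ is a Dirichlet or Hecke $L$-function and is entire. We write $A(\lambda)$ for its conductor and $W(\lambda)$ for its root number. Since $\lambda$ is real, $W(\lambda)=\pm1$.

\subsection{Conjectures}\label{conj}

The hypotheses are needed only for the fields $L$ in the theorems. For our two groups they read as follows.
\begin{description}
\item[$\GRH$.] The non-trivial zeros of the $L(s,\lambda)$, $\lambda\in\Irr(G)$, have real part $1/2$.
\item[$\LI^-$.] The multiset of positive ordinates of all these zeros is linearly independent over $\Q$.
\item[$\LI$.] $\LI^-$ holds, and $\ord_{s=1/2}L(s,\lambda)$ is zero for orthogonal $\lambda$ and absolutely bounded for symplectic $\lambda$.
\item[$\LI^+$.] $\LI$ holds, and $\ord_{s=1/2}L(s,\lambda)=(1-W(\lambda))/2$ for symplectic $\lambda$.
\end{description}
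For dihedral fields $\LI$ and $\LI^+$ coincide.

\subsection{The probabilistic model}

In this section $G=\Gal(L/\Q)$, and we assume $\GRH$ and $\LI^-$. To each zero $\frac12+i\gamma$ with $\gamma>0$ attach a random variable $U_\gamma$, uniform on $[0,2\pi]$, all of these being independent. For non-trivial $\lambda\in\Irr(G)$ put
$$Y_\lambda=\sum_{\substack{\gamma>0\\ L(1/2+i\gamma,\lambda)=0}}\frac{2\cos U_\gamma}{\sqrt{1/4+\gamma^2}}.$$
For a subgroup $H$ of $G$, let $\rho_H(g)$ be the number of square roots of $g$ in $H$.

\begin{thm}[{\cite[Chapter 5]{Ng}, \cite[Proposition 3.18 and Lemma 3.20]{FJ}}]\label{model}
Let $a,b\in H$ be non-conjugate in $G$. Put $w_\lambda=|\lambda(a)-\lambda(b)|$ and
$$Y=\sum_{\lambda\neq1}w_\lambda Y_\lambda,\qquad
\mu=\rho_H(b)-\rho_H(a)+2\sum_{\lambda\in\Irr(G)}(\lambda(b)-\lambda(a))\ord_{s=1/2}L(s,\lambda).$$
Then $\delta(L/L^H,a,b)$ exists and equals $\PP(\mu+Y>0)$.
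\end{thm}

We have written the central term over $\Q$, using the invariance of Artin $L$-functions under induction. Let $F(t)=\PP(Y<t)$ and $\sigma^2=\Var Y$. Since $Y$ is symmetric,
\begin{equation}\label{dF}
\delta(L/L^H,a,b)=F(\mu).
\end{equation}

By the Riemann--von Mangoldt formula \cite[Theorem 5.8]{IK}, for $\lambda\ne1$ and $T\ge1$ the number of non-trivial zeros of $L(s,\lambda)$ with $|\gamma|\le T$ is
$$\frac T\pi\log\left(A(\lambda)\left(\frac T{2\pi \mathrm e}\right)^{\lambda(1)}\right)+O\big(\log(2A(\lambda)T)\big).$$
Taking $T=1$ shows that the real zeros fit in the error term, and the other zeros are symmetric about the real axis. So there is an absolute $T_0$ such that
\begin{equation}\label{count}
\#\{0<\gamma\le T\mid L(\tfrac12+i\gamma,\lambda)=0\}\asymp T\log(A(\lambda)T)\qquad(T\ge T_0).
\end{equation}
Summing over $\gamma\le T_0$ and over dyadic ranges beyond $T_0$ gives $\Var Y_\lambda\asymp\log(2A(\lambda))$, hence
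\begin{equation}\label{var}
\sigma^2\asymp\sum_\lambda w_\lambda^2\log(2A(\lambda)).
\end{equation}

\begin{lem}\label{tail}
There is an absolute constant $c\in(0,1)$ such that:
\begin{itemize}
\item[i)] $F$ is continuous and strictly increasing, and $F(0)=\frac12$;
\item[ii)] $|F(t)-\frac12|\ll(|t|+1)/\sigma$ for all real $t$;
\item[iii)] $F(-t)\le\exp(-t^2/2\sigma^2)$ for $t\ge0$;
\item[iv)] $F(-t)\ge c^{|\Irr(G)|}$ for $t\le\sum_\lambda w_\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Write $Y=\sum_\gamma v_\gamma\cos U_\gamma$. Then $0\le v_\gamma\le16$ and $\sigma^2=\frac12\sum v_\gamma^2$. Some $w_\lambda$ is non-zero, so $\sum v_\gamma=\infty$ by \eqref{count}.

i) One of the independent summands has no atom, so $Y$ has none. Thus $F$ is continuous, and $F(0)=\frac12$ by symmetry. Given $t$ and $\varepsilon>0$, write $Y=Y'+Y''$, where $Y'$ is a finite partial sum whose coefficients add up to more than $|t|$, and $\Var Y''<\varepsilon^2$. The independent events $|Y'-t|<\varepsilon$ and $|Y''|<\varepsilon$ have positive probability. So $Y$ has full support.

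ii) For a finite sum of independent centred variables $X_l$, the Berry--Esseen inequality \cite[XVI.5]{Fel} bounds the distance between its distribution function and the Gaussian one of the same variance by $O\big(\sum\E|X_l|^3/(\sum\E X_l^2)^{3/2}\big)$. Apply it to the partial sums of $Y$, whose terms are bounded by $16$, and pass to the limit. We get $F(t)=\Phi(t/\sigma)+O(1/\sigma)$, with $\Phi$ the standard normal distribution function. Finally $|\Phi(t/\sigma)-\frac12|\le|t|/\sigma$.

iii) We have $\E\exp(z\cos U_\gamma)=\sum_{l\ge0}(z/2)^{2l}/l!^2\le\exp(z^2/4)$ for real $z$. Hence $\E\exp(-zY)\le\exp(z^2\sigma^2/2)$. Apply Markov's inequality with $z=t/\sigma^2$.

iv) By \eqref{count}, there is an absolute integer $T$ such that each $L(s,\lambda)$, $\lambda\ne1$, has at least $T+1$ zeros with $0<\gamma\le T$. Choose $T+1$ of them. With probability $3^{-T-1}$ all the corresponding cosines are at most $-\frac12$, and then these terms contribute at most $-(T+1)/\sqrt{1/4+T^2}<-1$ to $Y_\lambda$. Independently, the rest of $Y_\lambda$ is non-positive with probability at least $\frac12$. So $\PP(Y_\lambda<-1)\ge c$ with $c=3^{-T-1}/2$. The $Y_\lambda$ are independent, and if they are all less than $-1$ then $Y<-\sum w_\lambda$.
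\end{proof}

One formula gives the means of all the races over $\Q$.

\begin{lem}\label{mean}
Assume $\LI^+$ and take $H=G$. If $G$ is dihedral, put $e=1$. If $G$ is quaternion, suppose that its irreducible symplectic characters have a common root number $W$, and put $e=-W\in\{\pm1\}\subset G$. Then $|\mu|\le\sum_\lambda w_\lambda$, and
$$\mu=S(eb)-S(ea),\qquad\text{where }\ S(g)=\begin{cases}N+2&\text{if }g=1,\\2&\text{if $g\ne1$ is a square,}\\0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
The Frobenius--Schur formula $\rho_G=\sum_\lambda\epsilon(\lambda)\lambda$ gives
$$\mu=\sum_\lambda\kappa_\lambda(\lambda(b)-\lambda(a)),\qquad\kappa_\lambda=\epsilon(\lambda)+2\ord_{s=1/2}L(s,\lambda).$$
By $\LI^+$, we have $\kappa_\lambda=1$ for orthogonal $\lambda$ and $\kappa_\lambda=-1+(1-W)=-W$ for symplectic $\lambda$. This proves the inequality. By Section \ref{char}, it also shows that $\kappa_\lambda\lambda(g)=\lambda(eg)$ for all $\lambda$ and $g$. It remains to see that $\sum_\lambda\lambda(g)=S(g)$. This sum depends only on the character table, so we may compute it in the dihedral group. There every $\epsilon(\lambda)$ is $1$, so the sum is $\rho_G(g)$, which is $S(g)$.
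\end{proof}

\section{Dihedral and quaternion fields from Hecke characters}\label{fields}

This section is unconditional.

\subsection{The field $\Q(\sqrt{pq})$}

Let $p\ne q$ be primes congruent to $3$ modulo $4$. Put $\Delta=pq$ and $k=\Q(\sqrt\Delta)$. Let $\OO$ be the ring of integers of $k$, and let $\alpha\mapsto\alpha'$ be the conjugation. The different is $\fd=(\sqrt\Delta)=\fp\fq$, where $\fp^2=(p)$ and $\fq^2=(q)$. By genus theory \cite[Chapter V]{FT}, the class number of $k$ is odd. We use this in two ways. First, $\fp=(\beta)$ is principal, with $\Nm\beta=\pm p$. Second, a character of $2$-power order on the principal ideals prime to a given modulus has a unique extension of $2$-power order to all ideals prime to that modulus, and the extension has the same order.

Let $\omega$ be the Jacobi symbol $\leg\cdot\Delta$, viewed as a character of $(\OO/\fd)^\times=(\Z/\Delta)^\times$. It satisfies $\omega(-1)=1$. On rational integers it is the quadratic character attached to $k$.

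\begin{lem}\label{unit}
The unit $u=\beta/\beta'$ satisfies $\Nm u=1$ and $\omega(u)=-1$. The subgroup $\langle-1,u\rangle$ has odd index in $\OO^\times$.
\end{lem}

\begin{proof}
Since $\fp'=\fp$, the element $u$ is a unit, clearly of norm $1$. The rational integer $\beta+\beta'$ lies in $\fp$, hence in $\fp^2$, so $u\equiv-1\bmod\fp$. Also $\beta-\beta'\in\fd$ and $\beta'\notin\fq$, so $u\equiv1\bmod\fq$. Thus $\omega(u)=\leg{-1}p=-1$. As $\omega$ is a quadratic character of the infinite cyclic group $\OO^\times/\{\pm1\}$, the class of $u$ is an odd power of a generator.
\end{proof}

For a prime $r\nmid2\Delta$, the group
$$\Gamma_r=(\OO/r)^\times/(\Z/r)^\times$$
is cyclic of order $r-\leg\Delta r$. Let $m$ be a square-free positive integer prime to $2\Delta$. We call a character $\eta$ of $(\OO/m)^\times$ \emph{admissible} if $\eta=\prod_{r\mid m}\eta_r$, where each $\eta_r$ is a non-trivial character of $\Gamma_r$. Such an $\eta$ is primitive modulo $m$: when $r$ splits, $\eta_r$ has the form $(\alpha_1,\alpha_2)\mapsto\chi(\alpha_1/\alpha_2)$ with $\chi\neq1$. It is trivial on rational integers, so $\eta(\alpha')=\eta(\alpha)^{-1}$.

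\subsection{The fields and their root numbers}

We need the following case of Hecke's functional equation.

\begin{thm}[{Hecke, see \cite[\S3.3]{Miy} or \cite[VII, \S8]{Neu}}]\label{hecke}
Let $\xi$ be a primitive character of $(\OO/\ff)^\times$ and let $\nu\in\{0,1\}$. Let $\theta$ be a ray class character of $k$ such that
\begin{equation}\label{theta}
\theta((\alpha))=\xi(\alpha)\sgn(\Nm\alpha)^\nu\qquad\text{for $\alpha$ prime to $\ff$.}
\end{equation}
If $\ff\fd$ is generated by a positive rational integer $M$, then the root number of $L(s,\theta)$ is
$$(-1)^\nu\frac{\tau(\xi)}{\sqrt{\Nm\ff}},\qquad\text{where }\ \tau(\xi)=\sum_{\alpha\in(\OO/\ff)^\times}\xi(\alpha)\exp\left(\frac{2\pi i\Tr\alpha}M\right).$$
\end{thm}

Every field in Theorems \ref{A}, \ref{B} and \ref{C} comes from the next proposition.

\begin{prop}\label{key}
Let $\eta$ be an admissible character modulo $m$, of order $N=2^{n-1}\ge4$.
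\begin{itemize}
\item[i)] If $\eta(u)=1$, there is a Galois extension of $\Q$ with group $D_{2^{n-1}}$.
\item[ii)] If $\eta(u)=-1$, there are two Galois extensions $L^+$ and $L^-$ of $\Q$ with group $\HH_{2^n}$. All irreducible symplectic characters of $\Gal(L^+/\Q)$ have root number $1$, all those of $\Gal(L^-/\Q)$ have root number $-1$, and they all have conductor $(m\Delta)^2$.
\end{itemize}
In both cases, $A(\lambda)\le(m\Delta)^2$ for every irreducible character $\lambda$ of the Galois group. Each field is the class field of a character $\theta$ of $k$ satisfying $\theta((\alpha))^2=\eta(\alpha)^2$ for $\alpha$ prime to $m\Delta$.
\end{prop}

\begin{proof}
In case i), put $\xi=\eta$, $\ff=(m)$ and $\nu=0$. In case ii), put $\xi=\omega\eta$ and $\ff=m\fd$, and let $\nu$ be either $0$ or $1$. In both cases $\xi$ is primitive modulo $\ff$, has order $N$, and satisfies $\xi(-1)=\xi(u)=1$. The right-hand side of \eqref{theta} is therefore a character of order $N$ that is trivial on $-1$ and $u$. By Lemma \ref{unit} it is trivial on all units. So \eqref{theta} defines a character of the principal ideals prime to $\ff$. It extends to a ray class character $\theta$ of order $N$, whose conductor has finite part $\ff$. Let $L$ be the class field of $\theta$, and view $\theta$ as a faithful character of the cyclic group $\Gal(L/k)=\langle x\rangle$.

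\emph{The Galois group.} For a positive integer $l$ prime to $m\Delta$, we have $\theta((l))=1$ in case i) and $\theta((l))=\omega(l)$ in case ii). Since $\omega$ is trivial on norms of ideals,
$$\theta(\fa)\theta(\fa')=\theta((\Nm\fa))=1$$
for $\fa$ prime to $m\Delta$. So conjugation takes $\theta$ to $\theta^{-1}$. Hence $L/\Q$ is Galois, and the elements outside $\langle x\rangle$ act on $\langle x\rangle$ by inversion. Let $l\nmid m\Delta$ be a prime inert in $k$, and let $y$ be a Frobenius element at $l$. Then $y\notin\langle x\rangle$, and $y^2$ is the Artin symbol of $l\OO$. Thus $\theta(y^2)=\theta((l))$, which is $1$ in case i) and $-1$ in case ii). So $y^2=1$ in case i) and $y^2=x^{N/2}$ in case ii), as required.

\emph{The conductors.} The linear characters are at most quadratic and are unramified at primes not dividing the odd number $m\Delta$, so their conductors divide $m\Delta$. The conductor of $\psi_j=\Ind\theta^j$ is $\Delta$ times the norm of the finite conductor of $\theta^j$. It is therefore at most $\Delta\Nm\ff\le(m\Delta)^2$. For odd $j$ the finite conductor of $\theta^j$ is $\ff$, which gives equality in case ii).

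\emph{The root numbers.} In case ii), $\ff\fd$ is generated by the odd integer $M=m\Delta$. For odd $j$, the character $\theta^j$ satisfies \eqref{theta} with $\xi^j$ and the same $\nu$. Since $L(s,\psi_j)=L(s,\theta^j)$, Theorem \ref{hecke} gives
$$W(\psi_j)=(-1)^\nu\frac{\tau(\xi^j)}{m\sqrt\Delta}.$$
Taking $j=1$ shows that $\tau(\xi)=\pm m\sqrt\Delta$. This number lies in the cyclotomic field $\Q(\zeta_M)$, because $\Delta\equiv1\bmod4$ and $\Delta\mid M$. As $M$ is odd, some automorphism of $\Q(\zeta_{MN})$ fixes $\zeta_M$ and sends $\zeta_N$ to $\zeta_N^j$. It fixes $\tau(\xi)$, and it also sends $\tau(\xi)$ to $\tau(\xi^j)$. Hence
$$W(\psi_j)=(-1)^\nu\frac{\tau(\xi)}{m\sqrt\Delta}\qquad\text{for all odd }j.$$
The quotient on the right depends neither on $j$ nor on $\nu$. One value of $\nu$ therefore gives $L^+$, and the other gives $L^-$.
\end{proof}

\begin{rmq}
The two characters $\theta$ in case ii) differ by the genus character of $k(\sqrt{-p})/k$. So $L^+$ and $L^-$ are quadratic twists of each other, one totally real and the other totally imaginary. We never need to know which is which.
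\end{rmq}

\section{The group $\HH_8$: horizontal biases}\label{horizontal}

\begin{lem}\label{quartic}
Let $d>1$ be square-free with $d\equiv1\bmod4$. Suppose that $\leg dp=-1$ and $q\equiv-p\bmod d$. Then there is an admissible character $\eta$ modulo $d$, of order $4$, with $\eta(u)=-1$. The fields $L^\pm$ attached to it contain $\Q(\sqrt d)$.
\end{lem}

\begin{proof}
The hypotheses imply that $d$ is prime to $2\Delta$. For a prime $r\mid d$ we have $\leg\Delta r=\leg{-p^2}r=\leg{-1}r$, so $4$ divides $|\Gamma_r|$. Choose $\eta_r$ of order $4$, and let $\eta=\prod_{r\mid d}\eta_r$. The norm $(\OO/r)^\times\to(\Z/r)^\times$ is onto, so $\alpha\mapsto\leg{\Nm\alpha}r$ is the unique character of order $2$ of the cyclic group $\Gamma_r$. Therefore $\eta(\alpha)^2=\leg{\Nm\alpha}d$. Since $d\equiv1\bmod4$,
$$\eta(u)=\eta(\beta)^2=\leg{\pm p}d=\leg dp=-1.$$
Let $\theta$ define $L^+$ or $L^-$. The characters $\theta^2$ and $\fa\mapsto\leg{\Nm\fa}d$ have $2$-power order and agree on principal ideals, so they are equal. The class field of the second is $k(\sqrt d)$, which is thus contained in $L^\pm$.
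\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Dirichlet's theorem, choose a prime $p\ge\exp(f(d)^2)$ with $p\equiv3\bmod4$ and $\leg pd=-1$, so that $\leg dp=-1$. Then choose a prime $q>p$ with $q\equiv3\bmod4$ and $q\equiv-p\bmod d$. Let $K_d=L^-$ and $L_d=L^+$ be the fields of Lemma \ref{quartic}.

Consider the race between $a=1$ and $b=-1$. Lemma \ref{mean} with $N=4$ gives $\mu=-4$ for $K_d$ and $\mu=4$ for $L_d$. In both fields $w_{\psi_1}=4$ and $A(\psi_1)=(dpq)^2$, so $\sigma^2\gg\log p\ge f(d)^2$ by \eqref{var}. The theorem follows from \eqref{dF} and parts i) and ii) of Lemma \ref{tail}.
\end{proof}

\section{Biases in towers}\label{towers}

\subsection{Construction of the fields}

\begin{prop}\label{family}
For each $n\ge3$ there are Galois extensions $\mathcal D_n$, $\mathcal Q_n^+$ and $\mathcal Q_n^-$ of $\Q$, with the groups and root numbers stated in Theorems \ref{B} and \ref{C}, such that $\log A(\lambda)\ll n$ for all their irreducible characters $\lambda$.
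\end{prop}

\begin{proof}
Take $p=3$ and $q=7$. Lemma \ref{quartic} applies with $d=5$ and gives an admissible character $\eta_5$ modulo $5$, of order $4$, with $\eta_5(u)=-1$.

Linnik's theorem \cite[Theorem 18.1]{IK} says that the least prime congruent to $1$ modulo $Q\geq 2$ is at most $Q^{O(1)}$. Let $r_1$ be the least prime congruent to $1$ modulo $21N$, and let $r_2$ be the least prime congruent to $1$ modulo $21Nr_1$. Then $r_1\neq r_2$ and $\log(r_1r_2)\ll n$. Both primes split in $k=\Q(\sqrt{21})$, so $\Gamma_{r_1}$ and $\Gamma_{r_2}$ have characters $\eta_{r_1}$ and $\eta_{r_2}$ of order $N$.

The subgroups of the group of $N$-th roots of unity are totally ordered by inclusion. After exchanging $r_1$ and $r_2$ if necessary, we thus have $\eta_{r_1}(u)=\eta_{r_2}(u)^l$ for some integer $l$. Put
$$\eta=\eta_{r_1}\eta_{r_2}^{-l},$$
leaving out the second factor if it is trivial. Then $\eta$ and $\eta\eta_5$ are admissible of order $N$, with $\eta(u)=1$ and $(\eta\eta_5)(u)=-1$. Proposition \ref{key} turns $\eta$ into $\mathcal D_n$ and $\eta\eta_5$ into $\mathcal Q_n^\pm$. All conductors are at most $(105\,r_1r_2)^2$.
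\end{proof}

\begin{rmq}
Linnik's theorem serves only to make the construction unconditional. Under the Riemann hypothesis for Dirichlet $L$-functions, the bound on $r_1$ and $r_2$ follows at once from the prime number theorem in arithmetic progressions.
\end{rmq}

\subsection{Estimates on the bias}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
Let $L$ be one of the fields of Proposition \ref{family}. The element $e$ in the theorems is the one in Lemma \ref{mean}, and $\delta(L/\Q,a,b)=F(\mu)$ by \eqref{dF}.

i) For $a=e$ and $b\ne e$, Lemma \ref{mean} gives $\mu=S(eb)-(N+2)\le-N$ and $|\mu|\le\sum w_\lambda$. There are $N/2+3$ irreducible characters and $w_\lambda\le4$, so $\sigma^2\ll n2^n$ by \eqref{var}. Parts iii) and iv) of Lemma \ref{tail} give
$$c^{N/2+3}\le F(\mu)\le\exp\left(-\frac{N^2}{2\sigma^2}\right).$$
These are the required bounds, for suitable absolute $c_1,c_2,c_3$.

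ii) If $g\ne e$, then $eg\ne1$, and $eg$ is a square exactly when $g$ is. So $S(eg)$ is $2$ or $0$ according as $g$ is a square or not. Under the hypothesis of ii) we get $\mu=0$, and $F(0)=\frac12$.

iii) In the same way $\mu=-2$, so $F(\mu)<\frac12$ by Lemma \ref{tail} i). By the orthogonality of the columns of the character table, $\sum w_\lambda^2$ is the sum of the orders of the centralizers of $a$ and $b$. This is at least $N$, because $a\in\langle x\rangle$. Hence $\sigma^2\gg N$ by \eqref{var}, and Lemma \ref{tail} ii) gives $\frac12-F(\mu)\ll2^{-n/2}$.
\end{proof}

\subsection{Monotonicity}

\begin{proof}[Proof of Theorem \ref{D}]
Apply Theorem \ref{model} with $H=G_i$, $a=1$ and $b=-1$. The variable $Y$ does not depend on $i$, and neither does the contribution $z$ of the central zeros to $\mu$. The cyclic group $G_i\cap\langle x\rangle$ contains two square roots of $1$ and two of $-1$. The other $2^{i-1}$ elements of $G_i$ all have square $y^2$. By \eqref{dF},
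$$\delta(L/L^{(i)},1,-1)=\begin{cases}F(z-2^{i-1})&\text{if $G$ is dihedral,}\\F(z+2^{i-1})&\text{if $G$ is quaternion.}\end{cases}$$
Since $F$ is strictly increasing by Lemma \ref{tail} i), the theorem follows.
\end{proof}

\end{document}
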